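\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\bU}{\mathbf U}
\newcommand{\bH}{\mathbf H}
\newcommand{\bh}{\mathbf h}
\newcommand{\bM}{\mathbf M}
\newcommand{\bmm}{\mathbf m}
\newcommand{\calP}{\mathcal P}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calS}{\mathcal S}
\newcommand{\calM}{\mathcal M}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{frontmatter}

\title{A short derivation of the effective energy of a nematic liquid crystal with ferromagnetic inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

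\begin{abstract}
A ferronematic is a suspension of ferromagnetic particles in a nematic liquid crystal, the two components being coupled by surface anchoring. Calderer, DeSimone, Golovaty and Panchenko proved that, in the dilute limit, the minimizers of its energy converge to minimizers of an effective energy in which the anchoring has become a bulk potential.

We give a short, self-contained proof of their theorem. The anchoring energy of each particle is moved along rays to a shell whose size is the interparticle distance. There it becomes a bounded potential, up to an error that is uniformly small on bounded sets of $H^1$. This one estimate gives the coercivity and both energy bounds, for anchoring of either sign. The homogenization argument requires no correctors, no auxiliary boundary value problems and no approximation of the minimizers or competitors by smooth fields.
\end{abstract}

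\end{frontmatter}

\section{Introduction}

In 1970 Brochard and de~Gennes \cite{BdG} proposed to strengthen the weak magnetic response of a nematic by doping it with elongated ferromagnetic grains. The field acts on the grains, and the grains act on the nematic through the anchoring at their surfaces. For soft anchoring, Burylov and Raikher \cite{BR} described this coupling by a bulk energy that is quadratic in the director.

Calderer, DeSimone, Golovaty and Panchenko \cite{CDGP} derived such an energy rigorously, for spheroids of size $\ep^\alpha$, $\alpha>1$, separated by distances of order $\ep$. Their proof builds on work of Berlyand and Khruslov \cite{BK}. Compactness comes from a trace inequality and an extension theorem. The upper bound uses correctors that solve a Robin problem around each particle. For the lower bound, the limit is approximated by smooth fields, and the energy is expanded about the corrected approximations and estimated term by term.

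The simplest treatment of this regime known to us is that of Canevari and Zarnescu \cite{CZ1,CZ2}, in the Landau--de~Gennes setting. They observed that correctors are unnecessary, since a fixed field serves as its own recovery sequence. They use a trace inequality adapted from \cite{CDGP} and the harmonic extension into the particles. The limit of the surface energy is first computed for Lipschitz fields, by freezing them at the particle centers, and a further argument carries it over to weakly convergent sequences in $H^1$. Their energy densities are much more general than those of \cite{CDGP}. On the other hand, they assume that $\alpha<3/2$ and that the orientations of the particles are sampled from a continuous field, so their theorems do not contain that of \cite{CDGP}.

In this paper we prove the main result of \cite{CDGP} from two computations in polar coordinates. The first, Lemma~\ref{l:shell}, shows that
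\[
\text{anchoring energy of }\bv=\int(K_\ep\bv,\bv)\,dV+O\big(\ep^{(3-\alpha)/2}\big)\,\|\bv\|_{H^1}^2
\]
for every $\bv\in H^1$, where $K_\ep$ is an explicit, uniformly bounded matrix field. This formula replaces the trace inequality, the computation for smooth fields and the passage from smooth fields to general ones. The second, Lemma~\ref{l:reflect}, shows that plain radial reflection extends fields into the particles with a uniform bound, so that no cutoff, Poincar\'e inequality or harmonic extension is needed. What remains is the direct method for a Ginzburg--Landau energy with a bounded potential.

Several ingredients are borrowed. The Cauchy--Schwarz inequality along rays appears in \cite[Lemma~1]{CDGP}, where it bounds the size of a trace; we use it to identify the surface energy as well. The constant recovery sequence is that of \cite{CZ1,CZ2}. Exchanging surface integrals for volume integrals is a classical idea in periodic homogenization, see Conca and Donato \cite{CD}, and our transport along rays is a nonperiodic relative of the boundary unfolding of Cioranescu, Donato and Zaki \cite{CDZ}. Uniform comparisons of quadratic forms underlie the operator estimates of Khrabustovskyi and Plum \cite{KP} for the scalar Robin problem with periodic balls. Extension by reflection is standard, and uniform extension operators for perforated domains go back at least to \cite{Kh,CSJP}. No result of these papers is used in the proof.

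\section{Background}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain containing disjoint closed particles $\calP_i^\ep$, $i=1,\dots,N_\ep$. The nematic fills $\Omega_\ep=\Omega\setminus\bigcup_i\calP_i^\ep$. Its state is a field $\bu:\Omega_\ep\to\R^3$, whose direction and length record the mean alignment of the molecules and their degree of order. The liquid crystal energy is
\[
\calE_\ep[\bu]=\int_{\Omega_\ep}\big\{|\nabla\bu|^2+(1-|\bu|^2)^2\big\}\,dV+\calS_\ep[\bu],
\]
where
\[
\calS_\ep[\bu]=g_\ep\sum_i\int_{\partial\calP_i^\ep}(\bu,\nu)^2\,d\sigma
\]
is the anchoring energy. Here $\nu$ is the unit normal, and $g_\ep$ may have either sign.

The magnetization $\bmm_\ep$ equals a prescribed constant $\bmm_i^\ep$ in $\calP_i^\ep$ and vanishes outside the particles. It generates the field $\bH_\ep=-\nabla\varphi_\ep$, where $\varphi_\ep$ is the solution, decaying at infinity, of
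\begin{equation}\label{maxwell}
\operatorname{div}(-\mu_0\nabla\varphi_\ep+\bmm_\ep)=0\quad\text{in }\R^3
\end{equation}
and $\mu_0>0$ is a constant. This is the distributional form of the transmission problem in \cite{CDGP}. In a constant applied field $\bh_\ep$, the magnetic energy is
\[
\calM_\ep=-\int_{\R^3}\big\{(\bmm_\ep,\bH_\ep)+2(\bmm_\ep,\bh_\ep)\big\}\,dV .
\]

\section{Formulation of the problem}

Fix $\bU\in H^1(\Omega;\R^3)$, and call $\bu\in H^1(\Omega_\ep;\R^3)$ \emph{admissible} if $\bu=\bU$ on $\partial\Omega$. We minimize the total energy
\[
\calF_\ep[\bu]=\calE_\ep[\bu]+\calM_\ep
\]
over admissible fields, under the following assumptions.
\begin{enumerate}
\item $\calP_i^\ep=\bx_i^\ep+\ep^\alpha R_i^\ep\calP\subset\Omega$, where $R_i^\ep$ is a rotation and $\calP$ is a fixed prolate spheroid, centered at the origin, with long axis along the coordinate vector $\hat{\mathbf z}$.
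\item There is $d>0$ such that $|\bx_i^\ep-\bx_j^\ep|\ge d\ep$ for $i\ne j$. In particular, $N_\ep=O(\ep^{-3})$.
\item For some constants $m$, $\bh$ and $g$,
\[
\bmm_i^\ep=\Vol(\calP_i^\ep)\,m\,\ep^{\beta_1}R_i^\ep\hat{\mathbf z},\qquad \bh_\ep=\ep^{\beta_2}\bh,\qquad g_\ep=g\ep^{3-2\alpha}.
\]
\item The exponents obey
\[
1<\alpha<3,\qquad 6\alpha+2\beta_1>9,\qquad \beta_1+\beta_2=3-6\alpha .
\]
\item As $\ep\to0$, the measures
\begin{align*}
A^\ep&=\ep^3g\sum_i\delta_{\bx_i^\ep}\,R_i^\ep\Big(\int_{\partial\calP}\nu\otimes\nu\,d\sigma\Big)(R_i^\ep)^T,\\
\bM^\ep&=\ep^3m\Vol(\calP)^2\sum_i\delta_{\bx_i^\ep}\,R_i^\ep\hat{\mathbf z}
\end{align*}
have distributional limits $A$ and $\bM$ in $\Omega$, both of class $L^\infty(\Omega)$.
\end{enumerate}

These hypotheses cover those of \cite[Theorem~1]{CDGP}, where in addition $\bU$ is of class $C^1$, the distances between particles are bounded above, and $\alpha<2$. We claim no novelty for the range $\alpha<3$, which is already quoted for this model in \cite{CZ1}. The particles may come arbitrarily close to $\partial\Omega$. Throughout, $\ep$ is small and $C$ denotes constants independent of $\ep$, of $i$ and of the field being estimated.

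\begin{remark}\label{r:wall}
The particles have total volume $O(\ep^{3\alpha-3})$, which tends to zero. Also, if $A$ and $\bM$ are extended by zero, the convergence in assumption~5 holds in the distributions on $\R^3$. Indeed, the balls $B(\bx_i^\ep,d\ep/2)$ are disjoint, so the atoms within distance $\eta$ of $\partial\Omega$ have total variation at most $C\Vol\{\dist(\cdot,\partial\Omega)<\eta+d\ep\}$. This tends to zero with $\eta$ and $\ep$.
\end{remark}

\begin{theorem}\label{t:main}
Under assumptions 1--5, $\calF_\ep$ has an admissible minimizer for all small $\ep$. Every sequence of such minimizers $\bu_\ep$, with $\ep\to0$, has a subsequence along which
\begin{equation}\label{conv}
\|\bu_\ep-\bu_0\|_{H^1(\Omega_\ep)}\to0,
\end{equation}
where $\bu_0$ minimizes
\[
\calF_0[\bu]=\int_\Omega\big\{|\nabla\bu|^2+(1-|\bu|^2)^2+(A\bu,\bu)-2(\bh,\bM)\big\}\,dV
\]
over $\bU+H_0^1(\Omega;\R^3)$. Moreover, $\min\calF_\ep\to\min\calF_0$.
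\end{theorem}

The convergence asserted in \cite{CDGP} is \eqref{conv} with $L^2$ in place of $H^1$, also along a subsequence.

\section{Main Results}

The number $\calM_\ep$ does not depend on $\bu$, so $\calF_\ep$ and $\calE_\ep$ have the same minimizers. We treat $\calE_\ep$ first and compute the limit of $\calM_\ep$ afterwards.

\subsection{Liquid Crystal Energy}

Write $\calE_0$ for the functional $\calF_0$ without the term $-2(\bh,\bM)$. Extend $\bU$ to an element of $H^1(\R^3)$, and extend every field with boundary values $\bU$ by setting it equal to $\bU$ outside $\Omega$. Admissible fields then belong to $H^1(G_\ep)$, where $G_\ep=\R^3\setminus\bigcup_i\calP_i^\ep$.

The spheroid $\calP$ is the image of the closed unit ball under a matrix $\Lambda=\operatorname{diag}(a,a,b)$ with $0<a\le b$. Put
\[
r=\ep^\alpha,\qquad \rho=c\ep,\qquad c=\frac{d}{4b},
\]
so that $r<\rho$ for small $\ep$. Around the $i$-th particle we use the coordinates
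\[
\bx=\bx_i^\ep+tR_i^\ep\Lambda\omega,\qquad 0<t<2\rho,\quad\omega\in S^2 .
\]
These neighborhoods lie in the disjoint balls $B(\bx_i^\ep,d\ep/2)$. The particle is $\{t\le r\}$, and we denote its normal at $(r,\omega)$ by $\nu_i(\omega)$. The volume element and the area element of $\partial\calP_i^\ep$ are
\begin{equation}\label{elements}
dV=\det\Lambda\;t^2\,dt\,d\omega,\qquad d\sigma=\det\Lambda\;r^2\,|\Lambda^{-1}\omega|\,d\omega .
\end{equation}
Since $(t,\omega)$ are ordinary polar coordinates after a linear change of variables,
\begin{equation}\label{grad}
C^{-1}|\nabla\bv|^2\le|\partial_t\bv|^2+t^{-2}|\nabla_\omega\bv|^2\le C|\nabla\bv|^2 .
\end{equation}

\subsubsection{Anchoring as a bulk potential}

On the shell $T_i=\{\rho<t<2\rho\}$ around the $i$-th particle, define
\[
K_\ep=\frac{3g}{7c^3}\,|\Lambda^{-1}\omega|\;\nu_i(\omega)\otimes\nu_i(\omega),
\]
and let $K_\ep=0$ outside $T=\bigcup_iT_i\subset G_\ep$. Clearly $|K_\ep|\le C$.

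\begin{lemma}\label{l:shell}
As $\ep\to0$, $K_\ep\to A$ weakly-$*$ in $L^\infty(\R^3)$. For every $\bv\in H^1(G_\ep)$,
\begin{equation}\label{key}
\Big|\calS_\ep[\bv]-\int_T(K_\ep\bv,\bv)\,dV\Big|\le C\ep^{(3-\alpha)/2}\,\|\bv\|^2_{H^1(G_\ep)} .
\end{equation}
\end{lemma}

\begin{proof}
We have $\int_\rho^{2\rho}t^2\,dt=7c^3\ep^3/3$ and $g_\ep r^2=g\ep^3$. Hence, by \eqref{elements}, every integrable function $f$ of $\omega$ alone satisfies
\begin{equation}\label{transfer}
\int_{T_i}f\,K_\ep\,dV=g_\ep\int_{\partial\calP_i^\ep}f\;\nu\otimes\nu\,d\sigma .
\end{equation}
With $f=1$, this says that $\int_{T_i}K_\ep\,dV$ is the weight of $A^\ep$ at $\bx_i^\ep$. Thus, for $\psi\in C_c^\infty(\R^3)$,
\[
\Big|\int\psi K_\ep\,dV-\langle A^\ep,\psi\rangle\Big|
\le\sum_i\int_{T_i}|\psi-\psi(\bx_i^\ep)|\,|K_\ep|\,dV
\le C\ep\|\nabla\psi\|_\infty .
\]
So $K_\ep\to A$ as distributions, and therefore weakly-$*$, because $|K_\ep|\le C$.

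Next, define $\bar\bv(t,\omega)=\bv(r,\omega)$ on each $T_i$, using the trace of $\bv$ on $\partial\calP_i^\ep$. Applying \eqref{transfer} to the products of the components of $\bar\bv$ gives
\[
\calS_\ep[\bv]=\int_T(K_\ep\bar\bv,\bar\bv)\,dV .
\]
On almost every ray, the Cauchy--Schwarz inequality and $\int_r^\infty s^{-2}\,ds=1/r$ yield
\[
|\bv-\bar\bv|^2(t,\omega)=\Big|\int_r^t\partial_s\bv(s,\omega)\,ds\Big|^2
\le\frac1r\int_r^{2\rho}|\partial_s\bv(s,\omega)|^2s^2\,ds .
\]
We integrate over $T_i$ and sum over $i$ to get
\[
\|\bv-\bar\bv\|_{L^2(T)}^2\le C\,\frac{\rho^3}{r}\,\|\nabla\bv\|^2_{L^2(G_\ep)}
\le C\ep^{3-\alpha}\|\nabla\bv\|^2_{L^2(G_\ep)} .
\]
This proves \eqref{key}, since its left side is at most
\[
C\|\bv-\bar\bv\|_{L^2(T)}\big(2\|\bv\|_{L^2(T)}+\|\bv-\bar\bv\|_{L^2(T)}\big).\qedhere
\]
\end{proof}

\subsubsection{Compactness}

Given $\bv\in H^1(G_\ep)$, let $\tilde\bv=\bv$ in $G_\ep$, and inside each particle set
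\[
\tilde\bv(t,\omega)=\bv(2r-t,\omega),\qquad 0<t<r .
\]

\begin{lemma}\label{l:reflect}
The field $\tilde\bv$ belongs to $H^1(\R^3)$, and $\|\tilde\bv\|_{H^1(\R^3)}\le C\|\bv\|_{H^1(G_\ep)}$.
\end{lemma}

\begin{proof}
By \eqref{elements} and \eqref{grad}, the squared $H^1$ norm over any range of $t$ is uniformly comparable to
\[
\iint\big\{t^2|\bv|^2+t^2|\partial_t\bv|^2+|\nabla_\omega\bv|^2\big\}\,dt\,d\omega .
\]
The weights $t^2$, $t^2$ and $1$ are nondecreasing in $t$. So this integral for $\tilde\bv$ over $0<t<r$ is at most the same integral for $\bv$ over $r<t<2r$. Summing over $i$ gives the bound. The traces from the two sides of $t=r$ agree, so $\tilde\bv$ is of class $H^1$ on the complement of the centers. These finitely many points are removable, because almost every line parallel to a coordinate axis misses them.
\end{proof}

Let $\bv$ be admissible. Its norm outside $\Omega$ is fixed, so for small $\ep$ the estimate \eqref{key} gives
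\[
|\calS_\ep[\bv]|\le\tfrac12\|\bv\|^2_{H^1(\Omega_\ep)}+C\int_{\Omega_\ep}|\bv|^2\,dV+C .
\]
Since $(1-s^2)^2-(C+1)s^2$ is bounded below, it follows that
\begin{equation}\label{coercive}
\calE_\ep[\bv]\ge\tfrac12\|\bv\|^2_{H^1(\Omega_\ep)}-C .
\end{equation}
For fixed $\ep$, compactness of the trace makes $\calS_\ep$ continuous along weakly convergent sequences. A minimizer therefore exists by the direct method.

Any minimizer satisfies $\calE_\ep[\bu_\ep]\le\calE_\ep[\bU]\le C$. By \eqref{coercive} and Lemma~\ref{l:reflect}, the fields $\tilde\bu_\ep$ are bounded in $H^1(\R^3)$. They all equal $\bU$ outside $\Omega$, so the Rellich--Kondrachov theorem provides a subsequence with
\begin{equation}\label{compact}
\tilde\bu_\ep\rightharpoonup\bu_0\ \text{ in }H^1(\R^3),\qquad
\tilde\bu_\ep\to\bu_0\ \text{ in }L^2(\R^3)\cap L^4(\R^3),
\end{equation}
and $\bu_0=\bU$ on $\partial\Omega$.

\subsubsection{Passage to the limit}

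Suppose that $\bv_\ep$ is bounded in $H^1(\R^3)$ and tends to $\bv$ in $L^2(\R^3)$. Then $\bv_\ep\otimes\bv_\ep\to\bv\otimes\bv$ in $L^1(\R^3)$, and Lemma~\ref{l:shell} gives
\begin{equation}\label{surface}
\calS_\ep[\bv_\ep]\to\int_\Omega(A\bv,\bv)\,dV .
\end{equation}
We apply this first to a constant sequence. Since $\Vol(\Omega\setminus\Omega_\ep)\to0$, we obtain
\[
\calE_\ep[\bw]\to\calE_0[\bw]\qquad\text{for every }\bw\in\bU+H^1_0(\Omega;\R^3).
\]

Now consider the sequence \eqref{compact}, and let $\chi_\ep$ be the indicator function of $\Omega_\ep$. We have $\chi_\ep f\to f$ in $L^2(\Omega)$ for each $f\in L^2(\Omega)$, and so
\[
\chi_\ep\nabla\tilde\bu_\ep\rightharpoonup\nabla\bu_0,\qquad
\chi_\ep(1-|\tilde\bu_\ep|^2)\to1-|\bu_0|^2\qquad\text{in }L^2(\Omega).
\]
Thus the quartic term of $\calE_\ep[\bu_\ep]$ converges to that of $\calE_0[\bu_0]$, the anchoring term converges by \eqref{surface}, and the gradient term is lower semicontinuous. By minimality, for every $\bw$ as above,
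\[
\calE_0[\bu_0]\le\liminf\calE_\ep[\bu_\ep]\le\limsup\calE_\ep[\bu_\ep]\le\lim\calE_\ep[\bw]=\calE_0[\bw].
\]
Hence $\bu_0$ minimizes $\calE_0$, and with it $\calF_0$.

The choice $\bw=\bu_0$ shows that $\calE_\ep[\bu_\ep]\to\calE_0[\bu_0]$, so the gradient term converges as well. Weak convergence and convergence of the norms give $\chi_\ep\nabla\tilde\bu_\ep\to\nabla\bu_0$ strongly in $L^2(\Omega)$. Together with \eqref{compact}, this proves \eqref{conv}. The argument applies to a subsequence of any sequence $\ep\to0$, and therefore $\min\calE_\ep\to\min\calE_0$.

\subsection{Magnetic Energy}

Testing \eqref{maxwell} with $\varphi_\ep$ gives the usual identity $\mu_0\|\bH_\ep\|_{L^2}^2=-\int(\bmm_\ep,\bH_\ep)\,dV$. In particular $\mu_0\|\bH_\ep\|_{L^2}\le\|\bmm_\ep\|_{L^2}$, and by assumptions 2--4,
\[
\Big|\int_{\R^3}(\bmm_\ep,\bH_\ep)\,dV\Big|\le\mu_0^{-1}\|\bmm_\ep\|_{L^2}^2
\le C\ep^{3\alpha-3}\,\ep^{6\alpha+2\beta_1}\to0 .
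\]
For the applied field, the relation $6\alpha+\beta_1+\beta_2=3$ gives
\[
\int_{\R^3}(\bmm_\ep,\bh_\ep)\,dV=\ep^3m\Vol(\calP)^2\sum_i(\bh,R_i^\ep\hat{\mathbf z})
=\big(\bh,\bM^\ep(\Omega)\big).
\]
By Remark~\ref{r:wall}, with a test function equal to $1$ on $\Omega$, this tends to $\int_\Omega(\bh,\bM)\,dV$. Hence $\calM_\ep\to-2\int_\Omega(\bh,\bM)\,dV$, so that $\min\calF_\ep\to\min\calF_0$. Theorem~\ref{t:main} is proved.\qed

\begin{remark}
If $\calF_0$ has only one minimizer, then \eqref{conv} holds for the whole family. In general a subsequence is needed. Take $g=0$, $\bU=\mathbf 0$ and a domain whose first Dirichlet eigenvalue is less than $2$. Then $\mathbf 0$ does not minimize $\calF_0$, while $-\bu_\ep$ is a minimizer whenever $\bu_\ep$ is. Alternating the signs along a convergent sequence destroys its convergence.
\end{remark}

\begin{remark}
The factor $\ep^{(3-\alpha)/2}$ in \eqref{key} ceases to be small at $\alpha=3$. For the scalar periodic Robin problem, Canevari, Cherednichenko and Zarnescu \cite{CCZ} show that the limit does change at this exponent: the effective potential then depends nonlinearly on the surface coefficient.
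\end{remark}

\end{document}
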